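\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\s{\sigma}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\der{\partial}
\def\Aut{{\rm Aut}}
\def\ad{{\rm ad}\,}
\def\ord{{\rm ord}}
\def\rd{{\rm d}}
\def\CO{{\cal O}}
\def\CA{{\cal A}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\bR{\overline{R}}
\def\bM{\overline{M}}

\begin{document}

\title{The optimal exponent in the degree bound for inverses of
automorphisms of the Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K$ be a field of characteristic zero and let $\s$ be an
automorphism of $A_n\t P_m$, the $n$'th {\em Weyl algebra}
($n\geq 1$) with coefficients in a polynomial $K$-algebra in $m$
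variables. Bavula proved that $\deg \s^{-1}\leq (\deg \s)^{2n+m-1}$.
We prove that
$$\deg \s^{-1}\leq (\deg \s)^{n+m}$$
and that {\em the exponent $n+m$ is the least possible for all
$n\geq 1$ and $m\geq 0$}. We also show that, for an arbitrary
endomorphism $\s$ of $A_n$, {\em the Weyl skew field has dimension at
most $(\deg \s)^n$ over its image}; the bound of Lauritzen and
Thomsen is $(\deg \s)^{2n}$. Both results come from one geometric
fact and its version with parameters: {\em the multidegrees of a
symplectic polynomial map do not increase beyond the middle
dimension}.

{\em Mathematics subject classification 2020: 16S32, 16W20, 14R15,
14C17, 17B63.}
\end{abstract}

\section{Introduction}

Unless we say otherwise, $K$ denotes a field of characteristic zero,
$n\geq 1$ and $m\geq 0$ are integers, and $s:=2n+m$. For
$1\leq i\leq n$ put $\omega_{n+i,i}:=1$ and $\omega_{i,n+i}:=-1$, and
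let all the other $\omega_{ij}$, $1\leq i,j\leq s$, be zero. The
algebra $A:=A_n\t P_m$ has generators $x_1,\ldots ,x_s$ and defining
relations $[x_i,x_j]=\omega_{ij}$. The ordered monomials $x^\alpha$,
$\alpha\in\mathbb{N}^s$, are a basis of $A$, and $\deg a$ is the
largest $|\alpha|:=\alpha_1+\cdots +\alpha_s$ such that $x^\alpha$
occurs in $a$. For an endomorphism $\s$ of $A$, let
$\deg \s:=\max_i \deg \s(x_i)$. An automorphism $\s$ preserves the
centre $P_m=K[x_{2n+1},\ldots ,x_s]$ of $A$, and $\s_Z$ stands for its
restriction to $P_m$.

{\bf How large can the degree of $\s^{-1}$ be?} The inversion formula
of Bavula \cite[Theorem 2.4]{Bav} gives every coefficient of
$\s^{-1}(x_i)$, and a degree bound says how many of them have to be
computed. For $\tau\in \Aut_K(P_m)$, $m\geq 1$, the classical bound is
\begin{equation}\label{gabber}
\deg \tau^{-1}\leq (\deg \tau)^{m-1},
\end{equation}
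see \cite[Corollary 1.4]{BCW}. Bavula extended it as follows.

\begin{theorem}\label{old}
{\rm \cite[Theorem 1.2]{Bav}.} If $\s\in \Aut_K(A_n\t P_m)$ then
$\deg \s^{-1}\leq (\deg \s)^{2n+m-1}$.
\end{theorem}

For $m=0$ the same inequality holds over fields of positive
characteristic \cite{Ts}, over domains \cite{AE} and over reduced
rings \cite{LT2}. As far as we know, the exponent has not been lowered
before. The main result of this paper lowers it by $n-1$ (see Section
\ref{DEG}).

\begin{theorem}\label{main}
Let $\s\in \Aut_K(A_n\t P_m)$ and $d:=\deg \s$. Then
$$\deg \s^{-1}\leq d^{\,n+m}.$$
If $m\geq 1$ then, more precisely,
$\deg \s^{-1}\leq d^{\,n+1}\deg \s_Z^{-1}$.
\end{theorem}

So a pair of conjugate generators contributes to the exponent only as
much as one central generator. No further reduction is possible, even
at the price of a constant factor.

\begin{theorem}\label{sharp}
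For every $d\geq 1$, there is $\s\in \Aut_K(A_n\t P_m)$ with
$\deg \s=d$ and
$$\deg \s^{-1}\geq d^{\,m}\lceil d/n\rceil^n\geq n^{-n}d^{\,n+m}.$$
\end{theorem}

The two theorems determine the maximal degree of $\s^{-1}$ up to the
factor $n^n$, which depends on neither $d$ nor $m$. We do not find its
exact value for $n\geq 2$. Characteristic zero is essential: in
positive characteristic the bound $d^{\,2n-1}$ for $A_n$ is attained
(see the Remark at the end of Section \ref{DEG}).

{\bf The index of an endomorphism of $A_n$}. An endomorphism $\s$ of
the simple algebra $A_n$ is injective, so it extends to the skew field
of fractions $D_n$ of $A_n$. Lauritzen and Thomsen
\cite[Section 4]{LT1} proved that the left and right dimensions of
$D_n$ over $\s(D_n)$ are at most $(\deg \s)^{2n}$, and that they equal
$1$ only when $\s$ is an automorphism. Larger values do occur for
$n\geq 3$, as a consequence of Alp\"oge's counterexample to the
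Jacobian Conjecture (see \cite{Gao} and \cite[Section 1.1]{KF}). In
Section \ref{IND} the exponent is halved.

\begin{theorem}\label{index}
For every $K$-algebra endomorphism $\s$ of $A_n$, the left and the
right dimension of $D_n$ over $\s(D_n)$ are at most $(\deg \s)^n$.
\end{theorem}

{\bf Symplectic polynomial maps}. A polynomial map $F$ of
$2n$-dimensional affine space has multidegrees
$\mu_0,\ldots ,\mu_{2n}$, where $\mu_j$ is the degree of the preimage
of a general affine subspace of codimension $j$. B\'ezout's theorem
gives $\mu_j\leq (\deg F)^j$, and $\mu_{2n-1}=\deg F^{-1}$ if $F$ is
an automorphism. This is the classical route to (\ref{gabber}). The
new ingredient (Theorem \ref{multi}) is that {\em if $F$ preserves the
symplectic form then}
\begin{equation}\label{decr}
\mu_n\geq \mu_{n+1}\geq \cdots \geq \mu_{2n}.
\end{equation}
For $n=1$ this says that a plane map with Jacobian $1$ has geometric
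degree at most $\deg F$, which is known, in a stronger form, from
Zhang's thesis \cite{Zh}. The dynamical degrees of an automorphism of
a compact hyperk\"ahler manifold also peak in the middle dimension
(Oguiso \cite{Og}), for cohomological reasons. Our proof of
(\ref{decr}) is local at infinity. Like Bernstein's inequality, it
rests on the fact that an isotropic subspace has at most half the
dimension of a symplectic space.

The passage from the Weyl algebra to symplectic maps, by reduction
modulo large primes, is due to Tsuchimoto \cite{Ts} and to Belov-Kanel
and Kontsevich \cite{BK1}, \cite{BK2}. Section \ref{RED} only adapts
their arguments to $A_n\t P_m$.

\section{The Multidegrees of Poisson Maps}\label{MULT}

The aim of this section is the commutative counterpart of Theorems
\ref{main} and \ref{index} (Theorem \ref{pinv} and Corollary
\ref{fibre}). Here $k$ is an algebraically closed field of
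characteristic zero.

Let $u=(u_1,\ldots ,u_s)$ and $v=(v_1,\ldots ,v_s)$ be tuples of
polynomials in $k[z_1,\ldots ,z_N]$, and let $L:=k(z_1,\ldots ,z_N)$.
For $0\leq j\leq N$, the {\em multidegree} $\mu_j=\mu_j(u,v)$ is the
number of common zeros in $k^N$ of $N-j$ general linear combinations
of $1,u_1,\ldots ,u_s$ and $j$ general linear combinations of
$1,v_1,\ldots ,v_s$.

By Hironaka's theorem, there is a smooth projective variety $Y$
containing $k^N$ as a dense open subset such that
$$\varphi:=(1:u_1:\cdots :u_s)\quad {\rm and}\quad
\psi:=(1:v_1:\cdots :v_s)$$
extend to morphisms $Y\ra \mathbb{P}^s$. The pullbacks of the
hyperplane at infinity under $\varphi$ and $\psi$ are the divisors
$H=\sum h_EE$ and $H'=\sum h_E'E$, where $E$ runs through the prime
divisors of $Y$ and
\begin{equation}\label{hE}
h_E=\max_i\{ 0,-\ord_E(u_i)\},\qquad
h_E'=\max_i\{ 0,-\ord_E(v_i)\}.
\end{equation}
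The linear systems defining $\varphi$ and $\psi$ have no base points.
Hence $N$ general members of these systems meet transversally
(Bertini's theorem) and have no common point in $Y\setminus k^N$.
Therefore $\mu_j=H^{N-j}\cdot H'^j$. Writing
$c_j(E):=E\cdot H^{N-j-1}\cdot H'^j$, we get
\begin{equation}\label{mu}
\mu_j=\sum_E h_E\,c_j(E),\qquad \mu_{j+1}=\sum_E h_E'\,c_j(E),
\qquad 0\leq j<N.
\end{equation}
All the numbers $c_j(E)$ are nonnegative, again because there are no
base points. Moreover,
\begin{equation}\label{vanish}
c_j(E)=0\quad {\rm if}\quad \dim \psi(E)<j,
\end{equation}
since then $j$ general hyperplanes have no common point on $\psi(E)$.

Fix a field $L_0$ with $k\subseteq L_0\subseteq L$, and let $r$ be its
transcendence degree over $k$. We say that the pair $(u,v)$ is {\em
symplectic over} $L_0$ if $v_{2n+1},\ldots ,v_s\in L_0$ and
\begin{equation}\label{symp}
\sum_{i=1}^n \rd u_i\wedge \rd u_{n+i}=
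\sum_{i=1}^n \rd v_i\wedge \rd v_{n+i}
\quad {\rm in}\quad \Lambda^2_L\,\Omega_{L/L_0},
\end{equation}
where $\Omega$ denotes the module of K\"ahler differentials.

\begin{lemma}\label{iso}
Let $\xi_1,\ldots ,\xi_{2n}$ be vectors of a finite dimensional vector
space $V$ over a field $\kappa$. If
$\sum_{i=1}^n\xi_i\wedge \xi_{n+i}=0$ then they span a subspace of
dimension at most $n$.
\end{lemma}

{\it Proof}. The dimension of the span is the rank of the linear map
$V^*\ra \kappa^{2n}$,
$\lambda\mapsto (\lambda(\xi_1),\ldots ,\lambda(\xi_{2n}))$. The
hypothesis says that the image of this map is isotropic for the
standard symplectic form on $\kappa^{2n}$. $\Box$

The next lemma is the key step. It says that a divisor along which $v$
grows faster than $u$ has a small image under $\psi$.

\begin{lemma}\label{key}
Let $(u,v)$ be symplectic over $L_0$ and let $E$ be a prime divisor of
$Y$ with $h_E'>h_E$. Then $\dim \psi(E)\leq n+r-1$.
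\end{lemma}

{\it Proof}. Write $h:=h_E$ and $h':=h_E'$, so that $h'>h\geq 0$. Let
$\CO\subseteq L$ be the discrete valuation ring of $E$, let $\pi$ be a
uniformizer, and let $g\mapsto \overline{g}$ be the map onto the
residue field $\kappa$. Choose $w_2,\ldots ,w_N\in \CO$ whose residues
are a transcendence basis of $\kappa$ over $k$. Then
$\rd\overline{w}_2,\ldots ,\rd\overline{w}_N$ is a basis of
$\Omega_{\kappa/k}$, and $\rd\pi,\rd w_2,\ldots ,\rd w_N$ is a basis
of the free $\CO$-module $\Omega_{\CO/k}$. Consider the module of
logarithmic forms
$$M:=\CO\,\frac{\rd\pi}{\pi}\oplus \CO\,\rd w_2\oplus \cdots \oplus
\CO\,\rd w_N\subseteq \Omega_{L/k}.$$
We identify $M/\pi M$ with $\kappa\oplus \Omega_{\kappa/k}$ by sending
$\rd\pi/\pi$ to $(1,0)$ and $\rd w_i$ to $(0,\rd\overline{w}_i)$. For
$g\in \CO$, the class of $\rd g$ is then $(0,\rd\overline{g})$. If
$f=\pi^{-a}g$ with $g\in \CO$ then
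\begin{equation}\label{dlog}
\pi^a\,\rd f=\rd g-ag\,\frac{\rd\pi}{\pi}\in M.
\end{equation}
By (\ref{hE}), all the forms $\pi^h\rd u_i$ and $\pi^{h'}\rd v_i$
therefore belong to $M$. Let $W\subseteq M/\pi M$ be the $\kappa$-span
of the classes of $\pi^{h'}\rd v_1,\ldots ,\pi^{h'}\rd v_s$. We
estimate $\dim W$ from both sides.

{\em Step 1: $\dim W\geq \dim \psi(E)+1$.} Choose $l$ with
$\ord_E(v_l)=-h'$. Since $\pi^{h'}v_l$ is a unit of $\CO$ and
$v_i/v_l\in \CO$, the space $W$ contains the classes of
$$\frac{\rd v_l}{v_l}\quad {\rm and}\quad
\rd\Big(\frac{v_i}{v_l}\Big)=\frac{\rd v_i}{v_l}-
\frac{v_i}{v_l}\,\frac{\rd v_l}{v_l},\qquad i=1,\ldots ,s.$$
The residues of the $v_i/v_l$ generate the function field of
$\psi(E)$, as the residue of $1/v_l$ is zero. In characteristic zero
their differentials span a subspace of $\Omega_{\kappa/k}$ of
dimension $\dim \psi(E)$. So the classes of the $\rd(v_i/v_l)$ span a
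subspace of $0\oplus \Omega_{\kappa/k}$ of this dimension. By
(\ref{dlog}), the class of $\rd v_l/v_l$ has first component
$-h'\neq 0$, so it lies outside that subspace.

{\em Step 2: $\dim W\leq n+r$.} Let $\bM$ be the image of $M$ in
$\Omega_{L/L_0}$. It is a finitely generated torsion-free
$\CO$-module which spans $\Omega_{L/L_0}$ over $L$. Hence it is free
of rank $N-r$, and the surjection $\rho :M/\pi M\ra \bM/\pi \bM$ has
kernel of dimension $r$. Since $\bM$ is free, $\Lambda^2\bM$ embeds in
$\Lambda^2_L\,\Omega_{L/L_0}$, and (\ref{symp}) gives
$$\sum_{i=1}^n \pi^{h'}\rd v_i\wedge \pi^{h'}\rd v_{n+i}=
\pi^{2(h'-h)}\sum_{i=1}^n \pi^{h}\rd u_i\wedge \pi^{h}\rd u_{n+i}
\in \pi \Lambda^2\bM.$$
Thus the classes $\xi_i\in \bM/\pi\bM$ of the forms $\pi^{h'}\rd v_i$
satisfy $\sum_{i=1}^n\xi_i\wedge \xi_{n+i}=0$. For $i>2n$ we have
$\xi_i=0$ because $v_i\in L_0$. By Lemma \ref{iso},
$\dim \rho(W)\leq n$, and so $\dim W\leq n+r$.

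The two steps together prove the lemma. $\Box$

\begin{theorem}\label{multi}
Let $(u,v)$ be symplectic over $L_0$.
\begin{enumerate}
\item $\mu_{j+1}\leq \mu_j$ for $n+r\leq j<N$.
\item If each $v_i$ is a polynomial of degree at most $d$ in
$u_1,\ldots ,u_s$ then $\mu_j\leq d^{\,n+r}\mu_0$ for
$n+r\leq j\leq N$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. By (\ref{mu}),
$\mu_j-\mu_{j+1}=\sum_E(h_E-h_E')c_j(E)$. If $h_E<h_E'$ then
$\dim \psi(E)<n+r\leq j$ by Lemma \ref{key}, and $c_j(E)=0$ by
(\ref{vanish}). So no term of the sum is negative.

2. By (\ref{hE}), $h_E'\leq d\,h_E$ for every $E$, and (\ref{mu})
gives $\mu_{j+1}\leq d\,\mu_j$ for all $j<N$. Hence
$\mu_{n+r}\leq d^{\,n+r}\mu_0$, and statement 1 does the rest. $\Box$

For a commutative ring $S$, equip $S[X_1,\ldots ,X_s]$ with the
bracket
$$\{ f,g\}:=\sum_{i,j}\omega_{ij}\,\frac{\der f}{\der X_i}\,
\frac{\der g}{\der X_j}.$$
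By a {\em Poisson map} over $S$ we mean a tuple of polynomials
$F=(F_1,\ldots ,F_s)$ such that $\{ F_i,F_j\}=\omega_{ij}$ for all
$i,j$ and the tuple $F_Z:=(F_{2n+1},\ldots ,F_s)$ involves only
$X_{2n+1},\ldots ,X_s$. The degree of a tuple is the largest degree of
its entries.

The $2n\times 2n$ matrices $J:=(\der F_i/\der X_j)_{i,j\leq 2n}$ and
$\omega:=(\omega_{ij})_{i,j\leq 2n}$ satisfy $J\omega J^T=\omega$.
Hence $(\det J)^2=1$ and, since $\omega^{-1}=-\omega$, also
$J^T\omega J=\omega$. The last equality means that
\begin{equation}\label{form}
\sum_{i=1}^n\rd F_i\wedge \rd F_{n+i}\equiv
\sum_{i=1}^n\rd X_i\wedge \rd X_{n+i}
\quad {\rm modulo}\;\; \rd X_{2n+1},\ldots ,\rd X_s.
\end{equation}

\begin{theorem}\label{pinv}
Let $F$ and $G$ be mutually inverse Poisson maps over $k$, and let
$d:=\deg F$. Then $\deg G\leq d^{\,n}$ if $m=0$, and
$\deg G\leq d^{\,n+1}\deg G_Z$ if $m\geq 1$.
\end{theorem}

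{\it Proof}. If $m=0$, put $N:=2n$, $L_0:=k$ and
$v:=(z_1,\ldots ,z_{2n})$. If $m\geq 1$, put $N:=2n+1$, $t:=z_N$,
$L_0:=k(t)$ and
$$v:=(z_1,\ldots ,z_{2n},\gamma_1t,\ldots ,\gamma_mt).$$
Here $0\neq \gamma\in k^m$ is chosen so that, for some $G_i$ of degree
$\deg G$, the top homogeneous part of $G_i$ remains nonzero when
$\gamma$ is substituted for the last $m$ variables.

In both cases let $u:=G(v)$. Then $v=F(u)$, the entries of $v$ span
the space of linear forms in $z$, and $\max_i\deg u_i=\deg G$. By
(\ref{form}) applied to $G$, the pair $(u,v)$ is symplectic over
$L_0$. Since $N=2n+r$, we have $N-1\geq n+r$, and Theorem \ref{multi}
gives
$$\mu_{N-1}\leq d^{\,n+r}\mu_0.$$

The common zeros of $N-1$ general combinations of $1,v_1,\ldots ,v_s$
form a general line in $k^N$. On this line a general combination of
$1,u_1,\ldots ,u_s$ is a polynomial of degree $\deg G$, and its roots
are simple because its constant term is general. Hence
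$\mu_{N-1}=\deg G$.

It remains to estimate $\mu_0$. If $m=0$ then $z\mapsto u(z)$ is
bijective, so $\mu_0=1$. Let $m\geq 1$. By Gaussian elimination, a
system of $2n+1$ general affine equations in $u_1,\ldots ,u_s$ is
equivalent to $2n$ equations expressing $u_1,\ldots ,u_{2n}$ through
$u_{2n+1},\ldots ,u_s$, together with one general equation
$$\lambda_0+\lambda_1u_{2n+1}+\cdots +\lambda_mu_s=0.$$
As $(u_{2n+1},\ldots ,u_s)=G_Z(\gamma t)$, the left hand side is a
nonzero polynomial in $t$ of degree at most $\deg G_Z$. Each of its
roots determines the value of $u$, hence that of $v=F(u)$, hence the
point $z$. So $\mu_0\leq \deg G_Z$. $\Box$

\begin{corollary}\label{fibre}
Let $m=0$ and let $F$ be a Poisson map over $k$, not necessarily
invertible. Then every fibre of $F:k^{2n}\ra k^{2n}$ has at most
$(\deg F)^n$ points.
\end{corollary}

{\it Proof}. Take $N:=2n$, $L_0:=k$, $u:=z$ and $v:=F(z)$. This pair
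is symplectic by (\ref{form}), and $\mu_0=1$. By Theorem \ref{multi},
a general fibre has $\mu_{2n}\leq (\deg F)^n$ points.

The map $F$ is \'etale since $\det J=\pm 1$. So the variety of
$l$-tuples of distinct points with a common image is \'etale over the
target, and its image is open. Thus, if one fibre contains $l$ points,
so does a general fibre. $\Box$

{\it Remark}. For the pair $(z,F(z))$, statement 1 of Theorem
\ref{multi} is (\ref{decr}). Interchanging $u$ and $v$ gives also
$\mu_0\leq \mu_1\leq \cdots \leq \mu_n$. Noninvertible Poisson maps
exist for every $n\geq 2$, by Long's example \cite{Long}.

\section{From the Weyl Algebras to Poisson Maps}\label{RED}

Here we attach to an automorphism of $A$ a Poisson map with the same
degrees (Proposition \ref{transfer}). For $m=0$ all of this is
contained in \cite[Sections 5 and 6]{BK1} and \cite[Section 4]{BK2}.
Proofs are given because we need the central variables as well.

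For a commutative ring $S$, let $A(S)$ be the $S$-algebra with the
same generators and relations as $A$. It is a free $S$-module with
basis $\{ x^\alpha\}$. Let $R$ be a finitely generated subring of $K$.
All but finitely many primes $p$ are nonunits of $R$. For each such
$p$, put $\bR:=R/pR$, choose a maximal ideal $\gm_p$ of $R$ containing
$p$, and let $k_p$ be an algebraic closure of $R/\gm_p$. The
subalgebra
$$C_p:=\bR[x_1^p,\ldots ,x_s^p]$$
of $A(\bR)$ is central. We identify it with $\bR[X_1,\ldots ,X_s]$ by
$X_i=x_i^p$. Note that the central generators are raised to the $p$'th
power too.

\begin{lemma}\label{bracket}
Let $\s$ be an $R$-algebra endomorphism of $A(R)$ whose reduction
modulo $p$ maps $C_p$ into itself. Write
$\s(x_i)^p=F_i(x_1^p,\ldots ,x_s^p)$ in $A(\bR)$. Then
\begin{enumerate}
\item $\{ F_i,F_j\}=\omega_{ij}$ for all $i,j$;
\item the images of $F_i$ in $k_p[X_1,\ldots ,X_s]$ and of $\s(x_i)$
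in $A(k_p)$ have equal degrees.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $a,b\in C_p$ have lifts
$\tilde{a},\tilde{b}\in A(R)$. The commutator of the lifts is
divisible by $p$, and $A(R)$ has no $p$-torsion. Put
$$\langle a,b\rangle:=-p^{-1}[\tilde{a},\tilde{b}]\bmod p.$$
Replacing $\tilde{a}$ by $\tilde{a}+pc$ changes the right hand side by
$-[c,\tilde{b}]\equiv 0$, and similarly for $\tilde{b}$. So
$\langle a,b\rangle$ is well defined. It is an $\bR$-linear derivation
in each argument, and
$\langle \s(a),\s(b)\rangle=\s(\langle a,b\rangle)$. By Wilson's
theorem, for $i\leq n$,
$$[x_{n+i}^p,x_i^p]=\sum_{l=1}^p l!\binom{p}{l}^2x_i^{p-l}
x_{n+i}^{p-l}\equiv p!\equiv -p \pmod{p^2}.$$
All the other pairs of generators commute. Hence
$\langle X_i,X_j\rangle=\omega_{ij}$ for all $i,j$, the two brackets
coincide on $C_p$, and $\{ F_i,F_j\}=\s(\omega_{ij})=\omega_{ij}$.

2. The graded algebra of $A(k_p)$ for the degree filtration is a
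polynomial algebra, so $\deg a^p=p\deg a$ in $A(k_p)$. Also,
$\deg f(x_1^p,\ldots ,x_s^p)=p\deg f$ for every polynomial $f$. $\Box$

The proof of the next lemma follows that of \cite[Theorem 2]{BK1}.

\begin{lemma}\label{stable}
An $R$-algebra automorphism $\s$ of $A(R)$ maps $C_p$ into itself for
all sufficiently large $p$.
\end{lemma}

{\it Proof}. Let $\der_1,\ldots ,\der_s$ be the derivations with
$\der_j(x_i)=\delta_{ij}$. They act on ordered monomials as the usual
partial derivatives, so their common kernel in $A(\bR)$ is $C_p$.

Fix $i$ and $j$, and put $a:=\s(x_i)$, $b:=\der_j(a)$. The map
$\ad x_i=[x_i,\cdot\,]$ lowers the degree. Hence, for
$p-1>\deg \s^{-1}(b)$,
$$(\ad a)^{p-1}(b)=\s\big( (\ad x_i)^{p-1}\s^{-1}(b)\big)=0.$$
Since $(-1)^l\binom{p-1}{l}\equiv 1 \pmod p$, we obtain in $A(\bR)$
$$\der_j(a^p)=\sum_{l=0}^{p-1}a^{p-1-l}\,b\,a^l=(\ad a)^{p-1}(b)=0.$$
Thus $\s(x_i^p)\in C_p$ for all $i$ once $p$ is large. $\Box$

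To return to characteristic zero, let $p$ run through all sufficiently
large primes. Choose a maximal ideal of the ring $\prod_pk_p$ that
contains $\bigoplus_pk_p$, and let $k_\infty$ be an algebraic closure
of the quotient field. The homomorphism $\prod_pk_p\ra k_\infty$ has
the following properties.
\begin{enumerate}
\item[(a)] The field $k_\infty$ has characteristic zero, since a
nonzero integer is invertible in almost all $k_p$.
\item[(b)] A polynomial equation over $\mathbb{Z}$ which holds in
every component holds in $k_\infty$.
\item[(c)] A finite tuple of elements of $\prod_pk_p$ which is nonzero
in every component is nonzero over $k_\infty$, since its entries
generate the unit ideal.
\end{enumerate}

\begin{proposition}\label{transfer}
For every $\s\in \Aut_K(A)$, there are mutually inverse Poisson maps
$F$ and $G$ over an algebraically closed field of characteristic zero
such that
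$$\deg F_i=\deg \s(x_i),\qquad \deg G_i=\deg \s^{-1}(x_i),\qquad
i=1,\ldots ,s.$$
\end{proposition}

{\it Proof}. Let $R$ be generated by the nonzero coefficients of all
the elements $\s^{\pm 1}(x_i)$ and by the inverses of these
coefficients. Then $\s$ restricts to an automorphism of $A(R)$, and
the elements $\s^{\pm 1}(x_i)$ keep their degrees in $A(k_p)$.

By Lemma \ref{stable}, for large $p$ the maps $\s$ and $\s^{-1}$
induce mutually inverse automorphisms of $C_p$. Both preserve
$\bR[X_{2n+1},\ldots ,X_s]$ because $\s(P_m)=P_m$. By Lemma
\ref{bracket}, they give mutually inverse Poisson maps $F^{(p)}$ and
$G^{(p)}$ over $k_p$ whose entries have the required degrees.

These degrees do not depend on $p$, so the families of coefficients
define polynomial tuples $F$ and $G$ over $k_\infty$. They are
mutually inverse Poisson maps by (b). Their entries have the required
degrees by (c), applied to the coefficients of top degree. $\Box$

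\section{The Degree of the Inverse and its Optimal Exponent}\label{DEG}

This section contains the proofs of Theorems \ref{main} and
\ref{sharp}, and two corollaries of the former.

{\it Proof of Theorem \ref{main}}. Take $F$ and $G$ as in Proposition
\ref{transfer}. Then $\deg F=d$ and $\deg G=\deg \s^{-1}$. If $m=0$,
Theorem \ref{pinv} gives $\deg \s^{-1}\leq d^{\,n}$. If $m\geq 1$ then
$\deg G_Z=\deg \s_Z^{-1}$, and Theorem \ref{pinv} together with
(\ref{gabber}) gives
$$\deg \s^{-1}\leq d^{\,n+1}\deg \s_Z^{-1}\leq
d^{\,n+1}(\deg \s_Z)^{m-1}\leq d^{\,n+m}.\qquad \Box$$

In particular, if $\s$ fixes the centre pointwise then
$\deg \s^{-1}\leq d^{\,n+1}$, however many central variables there
are. The next corollary improves \cite[Corollary 3.4]{Bav} and is
deduced in the same way.

\begin{corollary}\label{reduced}
Let $S$ be a reduced commutative $\mathbb{Q}$-algebra and
$\s\in \Aut_S(A(S))$. Then $\deg \s^{-1}\leq (\deg \s)^{n+m}$.
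\end{corollary}

{\it Proof}. Let $\lambda$ be the coefficient of $x^\alpha$ in
$\s^{-1}(x_i)$, where $|\alpha|>(\deg \s)^{n+m}$. For each prime ideal
$\gp$ of $S$, Theorem \ref{main} over the field of fractions of
$S/\gp$ shows that $\lambda\in \gp$. So $\lambda$ is nilpotent, and
hence zero. $\Box$

For $\s\in \Aut_K(A)$, put $\der_i':=\s\der_i\s^{-1}$,
$\phi_i':=\sum_{l\geq 0}\frac{(-1)^l}{l!}\s(x_i)^l(\der_i')^l$ and
$\phi_\s:=\phi_s'\cdots \phi_1'$. The inversion formula
\cite[Theorem 2.4]{Bav} states that the coefficient of $x^\alpha$ in
$\s^{-1}(a)$ is $\phi_\s\big( (\der')^\alpha a/\alpha!\big)$. By
\cite[Theorem 5.8]{Bav}, an endomorphism $\s$ of $A_n$ is an
automorphism iff all the derivations $\ad \s(x_i)$ are locally
nilpotent. Theorem \ref{main} shortens both the formula and the
resulting finite test.

\begin{corollary}\label{formula}
\begin{enumerate}
\item If $\s\in \Aut_K(A_n\t P_m)$ has degree $d$ then
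$$\s^{-1}(x_j)=\sum_{|\alpha|\leq d^{\,n+m}}
\phi_\s\Big( \frac{(\der')^\alpha}{\alpha!}x_j\Big) x^\alpha,
\qquad j=1,\ldots ,s.$$
\item An endomorphism $\s$ of $A_n$ of degree $d$ is an automorphism
iff $(\ad \s(x_i))^{d^n+1}(x_j)=0$ for all $i,j$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The omitted coefficients vanish by Theorem \ref{main}.

2. If $\s$ is an automorphism then $(\ad x_i)^{d^n+1}$ kills
$\s^{-1}(x_j)$ by Theorem \ref{main}, and we apply $\s$. Conversely, a
derivation which is nilpotent on the generators is locally nilpotent,
so the criterion quoted above applies. $\Box$

{\it Proof of Theorem \ref{sharp}}. Write $q_i:=x_i$, $p_i:=x_{n+i}$
for $i\leq n$, and $y_j:=x_{2n+j}$ for $j\leq m$. Since
$n\lceil d/n\rceil\leq d+n-1$, there are integers
$a_1,\ldots ,a_n\geq \lceil d/n\rceil$ with $\sum_i(a_i-1)=d-1$. None
of them exceeds $d$. Put
$$\begin{array}{lll}
y_1':=y_1, & y_{j+1}':=y_{j+1}+y_j^d, & 1\leq j<m,\\[3pt]
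q_1':=q_1+y_m^d, & q_{i+1}':=q_{i+1}+q_i^{a_i}, & 1\leq i<n,\\[3pt]
p_n':=p_n+q_n^{a_n},\quad & p_i':=p_i-a_iq_i^{a_i-1}p_{i+1}',\quad &
1\leq i<n.
\end{array}$$
If $m=0$, the first row and the term $y_m^d$ are omitted.

We claim that $(q,p,y)\mapsto (q',p',y')$ defines an automorphism $\s$
of $A$. Regard $A$ as the algebra of $K[y]$-linear differential
operators on $K[q,y]$, with $p_i=\der/\der q_i$. The triangular system
$(q',y')$ is another system of coordinates of $K[q,y]$, and
$K[y']=K[y]$. Let $\delta_i:=\der/\der q_i'$ in these coordinates.
Then $\s_1:(q,p,y)\mapsto (q',\delta,y')$ is an automorphism of $A$.
By the chain rule,
$$p_n=\delta_n,\qquad p_i=\delta_i+a_iq_i^{a_i-1}\delta_{i+1}
\quad (i<n).$$
Let $\s_2$ be the automorphism which sends $p_n$ to $p_n+q_n^{a_n}$
and fixes the other generators. Then $\s_2(\delta_i)=p_i'$ by
descending induction on $i$, and $\s=\s_2\s_1$ is as claimed.

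We have $\deg p_n'=a_n$ and $\deg p_i'=a_i-1+\deg p_{i+1}'$. So
$\deg p_1'=d$ and $\deg \s=d$. Applying $\tau:=\s^{-1}$ to the
defining formulae gives $\tau(y_1)=y_1$ and
$$\begin{array}{ll}
\tau(y_{j+1})=y_{j+1}-\tau(y_j)^d,\qquad &
\tau(q_1)=q_1-\tau(y_m)^d,\\[3pt]
\tau(q_{i+1})=q_{i+1}-\tau(q_i)^{a_i},\qquad &
\tau(p_n)=p_n-\tau(q_n)^{a_n}.
\end{array}$$
In each formula the generator on the right does not occur in the power
subtracted from it, so nothing cancels. Therefore
$\deg \tau(q_1)=d^{\,m}$ and
$$\deg \tau(p_n)=d^{\,m}a_1\cdots a_n\geq
d^{\,m}\lceil d/n\rceil^n.\qquad \Box$$

{\it Remark}. Over a field of characteristic $p>0$ the elements
$x_i^p$ are central in $A_n$. Hence $x_1\mapsto x_1$,
$x_{i+1}\mapsto x_{i+1}+x_i^p$ $(1\leq i<2n)$ is an automorphism of
degree $p$, and its inverse has degree $p^{2n-1}$. So an argument that
is valid in all characteristics cannot improve the exponent $2n-1$.
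Our proof uses a lift modulo $p^2$ in Lemma \ref{bracket}, and
characteristic zero in Lemma \ref{key}.

\section{The Index of an Endomorphism}\label{IND}

This section is devoted to Theorem \ref{index}, so $m=0$ and $A=A_n$.
Two known facts are used.
\begin{enumerate}
\item[(i)] {\em If $S$ is a commutative ring of prime characteristic
$p$ then every $S$-algebra endomorphism of $A(S)$ maps
$S[x_1^p,\ldots ,x_{2n}^p]$ into itself} \cite[Theorem 1.7]{LT1}. This
goes back to Tsuchimoto; see \cite[Proposition 2]{BK2}.
\item[(ii)] {\em If $R$ is a Noetherian domain and $T$ is a finitely
generated left module over $A(R)[t_1,\ldots ,t_{2n}]$, where the $t_i$
are central variables, then $T[f^{-1}]$ is a free $R[f^{-1}]$-module
for some nonzero $f\in R$.} Indeed, for a good filtration of $T$ the
associated graded module is finitely generated over a commutative
polynomial $R$-algebra. By Grothendieck's generic freeness lemma
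\cite[Theorem 14.4]{Eis}, all its homogeneous components become free
after one element is inverted, and their bases lift to a basis of
$T[f^{-1}]$ (compare \cite[Section 2]{LT1}).
\end{enumerate}

We first show that linear independence over $\s(A)$ survives reduction
modulo primes. This needs an argument, since $A$ need not be a
finitely generated left $\s(A)$-module.

\begin{lemma}\label{indep}
Let $\s$ be a $K$-algebra endomorphism of $A$, and let
$a_1,\ldots ,a_l\in A$ be left linearly independent over $\s(A)$. Then
$\s$ and the $a_i$ are defined over a finitely generated subring $R$
of $K$ such that, for every commutative $R$-algebra $S$, the map
$$\theta_S:A(S)^l\ra A(S),\qquad (b_1,\ldots ,b_l)\mapsto
\s(b_1)a_1+\cdots +\s(b_l)a_l,$$
is injective.
\end{lemma}

{\it Proof}. Start with the ring $R$ generated by the coefficients of
the $\s(x_i)$ and the $a_i$. The map $\theta_R$ is injective because
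$\s$ is. It is enough to make its cokernel a projective $R$-module by
inverting one element of $R$, for then $\theta_R$ is a split injection
of $R$-modules.

Let $\CA_j$ be the set of elements of $A(R)$ of degree at most $j$,
and put $B_j:=\s(A(R))\CA_j$, $B_{-1}:=0$. The $B_j$ are finitely
generated left $A(R)$-modules, the action being through $\s$, and
their union is $A(R)$. Right multiplication by $x_i$ maps $B_j$ into
$B_{j+1}$, so it induces an operator $t_i$ on
$\bigoplus_jB_j/B_{j-1}$. These operators commute with the left
action. They commute with each other since the $[x_i,x_j]$ are
scalars.

Choose $e$ with ${\rm im}\,\theta_R\subseteq B_e$, and let
$$T:=(B_e/{\rm im}\,\theta_R)\oplus \bigoplus_{j>e}B_j/B_{j-1},$$
where the $t_i$ act as zero on the first summand. The second summand
is generated over $A(R)[t_1,\ldots ,t_{2n}]$ by the classes of the
monomials of degree $e+1$, so $T$ is finitely generated. By (ii), we
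may assume that $T$ is a free $R$-module. Then the cokernel of
$\theta_R$ has an exhaustive increasing filtration whose factors are
direct summands of $T$. It is therefore projective. $\Box$

{\it Proof of Theorem \ref{index}}. Let $d:=\deg \s$. Conjugation by
the antiautomorphism of $A$ which interchanges $x_i$ and $x_{n+i}$
preserves the degree of an endomorphism and interchanges the left and
right dimensions. So it suffices to consider the left dimension.

Take $l$ elements of $D_n$ which are left linearly independent over
$\s(D_n)$. Multiplying them on the right by a common denominator, we
may assume that they lie in $A$. Choose $R$ as in Lemma \ref{indep}
and use the notation of Section \ref{RED}.

By (i) and Lemma \ref{bracket}, for every large $p$ the endomorphism
$\s$ acts on the central subalgebra $C:=k_p[X_1,\ldots ,X_{2n}]$ of
$A(k_p)$ by a Poisson map $F^{(p)}$ of degree at most $d$. Its
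Jacobian is $\pm 1$. Hence $\s$ is injective on $C$, and the field
extension $k_p(F^{(p)})\subseteq k_p(X_1,\ldots ,X_{2n})$ is separable
of some finite degree $g_p$. A general fibre of $F^{(p)}$ over $k_p$
then has $g_p$ points.

The algebra $A(k_p)$ is a free $C$-module of rank $p^{2n}$. When $C$
acts on it through $\s$, its rank is therefore $g_p\,p^{2n}$. The
injective map $\theta_{k_p}$ is $C$-linear for the usual action on its
source and the action through $\s$ on its target. Comparing ranks
gives $l\,p^{2n}\leq g_p\,p^{2n}$, that is, $l\leq g_p$.

So, for every large $p$, there are $l$ distinct points of $k_p^{2n}$
with the same image under $F^{(p)}$. By (b), they yield a Poisson map
$F$ over $k_\infty$ of degree at most $d$ and $l$ points of
$k_\infty^{2n}$ with the same image under $F$. These points are
distinct by (c), applied to their differences. By (a) and Corollary
\ref{fibre}, $l\leq d^{\,n}$. $\Box$

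\end{document}
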